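\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\E{\mathsf E}
\newcommand\eps{\varepsilon}
\newcommand\BB{\mathbf B^r_{p,\theta}}
\newcommand\Id{\mathrm{Id}}
\newcommand\HS{\mathrm{HS}}
\DeclareMathOperator\tr{tr}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{example}{Example}
\newtheorem{extstatement}{Statement}

\title{Kolmogorov widths of Besov classes in $L_q$, $q<2$:\\
the non-rigid case and small smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the Kolmogorov widths $d_m$ of the Besov classes $\BB$ of mixed
smoothness in $L_q(\T^d)$, $q>1$, when both $q$ and $\theta$ are less than
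$\min\{p,2\}$. For $d=2,3$ we find their order for all $r>0$ except one critical
value. For $d\ge4$ we find it under a restriction that holds for all large $r$.
Hyperbolic crosses turn out to be non-optimal for every $r$ and every $d\ge2$.
Below the critical smoothness a new regime appears, with the order
$m^{-r}(\log m)^{(d-1)rq/2}$ independent of $p$ and $\theta$. The upper bounds
develop a construction of Malykhin and Ryutin for balls in mixed norms, and the
lower bounds come from averaging over sparse random vectors.
\end{abstract}

\paragraph{Introduction.}

Functions of mixed smoothness are usually approximated by trigonometric
polynomials with frequencies in a hyperbolic cross. A basic question is whether
some other subspace of the same dimension does better. If the smoothness is
measured in $L_p$ and the error in $L_q$ with $q\le p$, the classical answers are
negative. The reason is that the finite-dimensional balls arising from
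discretization are \textit{rigid}: subspaces of half the full dimension
approximate them no better, in order, than zero does. We treat a range of
parameters with $q<p$ where the answer is positive.

Let us fix the notation. The Kolmogorov width of a set $F$ in a normed space $X$
is
$$
d_m(F,X):=\inf_{\dim L\le m}\,\sup_{f\in F}\,\inf_{g\in L}\|f-g\|_X,
$$
where $L$ runs over linear subspaces of $X$. The linear width $\lambda_m(F,X)$ is
the infimum of $\sup_{f\in F}\|f-Af\|_X$ over linear operators $A$ of rank at
most $m$. We consider real functions on $\T^d=[0,1)^d$, $d\ge2$. Let
$\delta_{\mathbf l}f$, $\mathbf l\in\Z_+^d$, be the dyadic de la Vall\'ee Poussin
blocks of the Fourier series of $f$. The class $\BB$, $r>0$, is the unit ball of
the norm
$$
\|f\|_{\BB}:=\Bigl(\sum_{\mathbf l}2^{r\theta(l_1+\dots+l_d)}
\|\delta_{\mathbf l}f\|_p^\theta\Bigr)^{1/\theta}.
$$
We put $\bar p:=\min\{p,2\}$ and $\bar\theta:=\max\{\theta,q\}$. Positive
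constants $c,C$ may depend on $d,r,p,q,\theta$ and on other fixed exponents.

The widths of these classes were studied by V.N.~Temlyakov, E.M.~Galeev,
Dinh~D\~ung, A.S.~Romanyuk and others; see \cite{Gal85,Gal90,Gal01,Rom06} and the
survey~\cite[Ch.~4]{DTU}. For $1<q\le p<\infty$ a hyperbolic cross of dimension
$m$ gives an error of order
$$
\bigl(m^{-1}\log^{d-1}m\bigr)^r(\log m)^{(d-1)(1/\bar p-1/\theta)_+}.
$$
This is known to be the order of the width if $q=p$, and also if $p\ge2$ and
$\max\{q,\theta\}\ge2$. We are interested in the range
\begin{equation}
\label{range}
1<q<\bar p,\qquad 1\le\theta<\bar p,\qquad p\le\infty.
\end{equation}
Here the hyperbolic cross gives $(m^{-1}\log^{d-1}m)^r$. No other choice of $m$
harmonics is better, since one harmonic from a cross of size $2m$ is always
missed. The Littlewood--Paley theorem and the rigidity of mixed-norm balls in
$\ell_q^N$ (see~\cite{Gal01,MR25}) give a lower bound that is smaller by the
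factor $(\log m)^{(d-1)(1/\bar\theta-1/2)}$. To our knowledge, this gap has not
been closed in the literature for any parameters in~\eqref{range}. The recent
papers~\cite{Vas26,BNU26} concern other metrics: Besov norms with exponents above
$2$, and the uniform norm.

A result of Yu.V.~Malykhin and K.S.~Ryutin~\cite{MR} explains the difficulty. The
usual discretization bounds our width from below by the width of a ball
$B_{p,\theta}^{s,b}$ in the mixed norm $\ell_{q,2}^{s,b}$. Under~\eqref{range}
this pair belongs to their ``exceptional case'', where rigidity fails. They split
the coordinates into groups by means of a combinatorial design and approximate by
vectors that are constant on each group. Their theorem does not give upper bounds
in $L_q$, because for $q<2$ the $L_q$-norm is the stronger one. We show that with
differently chosen groups their method works in $L_q$ and gives the true order.

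Put
$$
\gamma:=\frac1{\bar\theta}-\frac1{\bar p}>0,\qquad
\omega:=\frac2{2-q},\qquad r_0:=\omega\gamma,\qquad
\beta:=\min\Bigl\{\frac\gamma r,\frac1\omega\Bigr\},
$$
and let $\Phi_\beta(m):=\bigl(m^{-1}(\log m)^{(d-1)(1-\beta)}\bigr)^r$. Thus
$\Phi_0$ is the error of the hyperbolic cross.

\begin{theorem}
Let $d\ge2$, $r>0$, $m\ge2$, and let~\eqref{range} hold.

A) We have $d_m(\BB,L_q)\ge c\,\Phi_\beta(m)$.

B) If $(d-1)\beta<1$ and $r\ne r_0$, then $d_m(\BB,L_q)\le C\,\Phi_\beta(m)$.
Therefore in this case
$$
d_m(\BB,L_q)\asymp
\begin{cases}
m^{-r}(\log m)^{(d-1)(r+1/\bar p-1/\bar\theta)},& r>r_0,\\
m^{-r}(\log m)^{(d-1)rq/2},& 0<r<r_0.
\end{cases}
$$
If $r>\max\{1,(d-1)\gamma\}$, then $\lambda_m(\BB,L_q)$ has the same order.
Finally, for all $d$ and $r$ we have $d_m(\BB,L_q)\le C\,\Phi_{\beta'}(m)$
whenever $0<\beta'<\min\{\beta,1/(d-1)\}$.
\end{theorem}

Note that $r_0\le1/q$ and $\beta\le1-q/2<1/2$. So the condition $(d-1)\beta<1$
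always holds for $d=2,3$. For $d\ge4$ it holds if $r>(d-1)\gamma$, and it holds
for all $r>0$ if $q>2-2/(d-1)$. Two cases in~\eqref{range} are not settled. If
$r=r_0$ and $(d-1)\beta\le1$, we obtain the order only up to a factor
$(\log m)^\eps$. If $(d-1)\beta\ge1$, we do not know whether A) is sharp.

A change of order at small smoothness goes back to B.S.~Kashin~\cite{Kas81};
see~\cite{DTU,TU21} for mixed smoothness. Those results concern $p<q$ and $q>2$,
whereas here the effect occurs for $q<\min\{p,2\}$.

Let us describe the discrete problem. Let $\mathcal P_1,\ldots,\mathcal P_b$ be
partitions of $\T^d$, each into $s$ sets of measure $1/s$, and let $N:=sb$. The
coordinates of $x\in\R^N$ are indexed by the pairs $(j,I)$, $I\in\mathcal P_j$.
We identify the $j$-th block of $x$ with the step function
$x[j]:=\sum_{I\in\mathcal P_j}x_{j,I}\mathbf 1_I$ and put
$$
\|x\|_{p,\theta}:=\Bigl(\sum_{j}\|x[j]\|_p^\theta\Bigr)^{1/\theta},\qquad
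\|x\|_{X_q}:=\Bigl\|\Bigl(\sum_{j}x[j]^2\Bigr)^{1/2}\Bigr\|_q.
$$
Let $B_{p,\theta}$ be the unit ball of the first norm. For $t\in\T^d$ let $\Pi_t$
be the projector onto the $b$ coordinates $(j,I)$ with $t\in I$. Then
$\|x\|_{X_q}^q=\int|\Pi_tx|^q\,dt$, where $|\cdot|$ is the Euclidean norm. We
will often use that
\begin{equation}
\label{basic}
\|x\|_{X_q}\le\|x\|_{X_u}\le\|x\|_{u,u},\qquad q\le u\le2.
\end{equation}
In particular, $\|x\|_{X_q}\le\|x\|_{\bar p,\bar p}\le1$ on $B_{p,\theta}$.

\begin{example}
Let $s=b$ and let all the partitions coincide. Then $x$ is a square matrix whose
columns are the blocks and whose rows are the sets $I$. An extreme point $x$ of
$B_{\infty,1}$ is a single column of signs, and $\|x\|_{X_q}=1$. As in~\cite{MR},
approximate it by the skew-symmetric matrix $x-x^T$. The error $x^T$ is a single
row, so its square function equals $b^{1/2}$ on a set of measure $1/b$ and
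vanishes elsewhere. Hence
$$
d_{b(b-1)/2}(B_{\infty,1},X_q)\le b^{1/2-1/q}.
$$
\end{example}

For the norms of~\cite{MR} it is enough to spread the error over many blocks. In
$X_q$ it must also be gathered on a set of small measure.

We use two known results. The first describes the tensor products of periodized
Meyer wavelets; see~\cite{Baz10}, and~\cite{Woj97} for the univariate theory.

\begin{extstatement}
\label{stm_wavelets}
There is an orthogonal basis $\{\psi_{j,I}\}$ of $L_2(\T^d)$ divided into layers
$n=0,1,\ldots$, with the following properties. The $n$-th layer consists of
$b_n\asymp(n+1)^{d-1}$ blocks $j$. The functions of such a block are indexed by a
partition $\mathcal P_j$ of $\T^d$ into $2^n$ congruent dyadic boxes $I$. Let
$f=\sum x_{j,I}\psi_{j,I}$ and let $x^{(n)}$ be the part of $x$ in the $n$-th
layer. Then for $1<q<\infty$, $1\le p\le\infty$, $1\le\theta<\infty$, $r>0$,
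$$
\|f\|_q\asymp\Bigl\|\Bigl(\sum_jx[j]^2\Bigr)^{1/2}\Bigr\|_q,\qquad
\|f\|_{\BB}\asymp\Bigl(\sum_n2^{rn\theta}\|x^{(n)}\|_{p,\theta}^\theta\Bigr)^{1/\theta}.
$$
\end{extstatement}

The second is Rosenthal's inequality in a Hilbert space (see, e.g.,
\cite{Pin94}).

\begin{extstatement}
\label{stm_rosenthal}
For $u\ge2$ and independent symmetric random vectors $Z_a$ in a Euclidean space,
$$
\E\Bigl|\sum Z_a\Bigr|^u\le
C(u)\Bigl[\Bigl(\sum\E|Z_a|^2\Bigr)^{u/2}+\sum\E|Z_a|^u\Bigr].
$$
\end{extstatement}

We now turn to the proof. Its core is the estimate
$d_{N/R}(B_{p,\theta},X_q)\asymp\min\{1,R^\omega/b\}^\gamma$ for $R\ge8$. The
lower bound holds for any partitions. The upper bound needs partitions with a
sufficiently fine common coarsening.

\paragraph{A) Lower bounds.}

We pair a random vector with a random functional that vanishes on the
approximating subspace. This scheme follows E.D.~Gluskin~\cite{G87}
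and~\cite{MR25}. To get the right dependence on $R$ we need a projector with a
uniformly small diagonal. The next lemma is due to Cohen et al.~\cite{CLM15}; we
include a short proof.

\begin{lemma}
\label{lem_weights}
Let $L\subset\R^N$ be a subspace of dimension $m$ and let $\alpha>0$. There is a
diagonal matrix $W$ with entries $w_a\in[0,1]$, at most $m/\alpha$ of them
different from $1$, such that the orthoprojector $P$ onto $WL$ satisfies
$P_{aa}\le\alpha$ for all $a$.
\end{lemma}

\begin{proof}
Let the columns of a matrix $U$ form a basis of $L$. For $\eps>0$ consider
$$
F(w):=\log\det(\eps\,\Id+U^TW^2U)-2\alpha\sum_a\log w_a,\qquad w\in(0,1]^N.
$$
The first term is bounded below, so $F$ attains its minimum. We have
$w_a\,\partial F/\partial w_a=2(P_\eps)_{aa}-2\alpha$, where
$P_\eps:=WU(\eps\,\Id+U^TW^2U)^{-1}U^TW$. So at the minimum
$(P_\eps)_{aa}\le\alpha$, with equality if $w_a<1$. The singular value
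decomposition of $WU$ shows that
$$
0\le P_\eps\le\Id,\qquad \tr P_\eps\le m,\qquad
\|(\Id-P_\eps)WU\|\le\sqrt\eps.
$$
In particular, at most $m/\alpha$ weights are less than $1$.

Let $\eps\to0$ along a sequence on which $W$ and $P_\eps$ converge, and keep the
letter $W$ for the limit. The limit $P_0$ of $P_\eps$ is positive semidefinite,
is the identity on $WL$, and has diagonal entries at most $\alpha$. Hence
$P\le P_0$, and the lemma follows.
\end{proof}

\begin{lemma}
\label{lem_lower}
Let $R\ge8$ and $K:=\lceil bR^{-\omega}\rceil$. For any partitions $\mathcal P_j$
and any $m\le N/R$ we have $d_m(B_{p,\theta},X_q)\ge cK^{-\gamma}$.
\end{lemma}

\begin{proof}
Let $\dim L\le N/R$, and let $\Delta$ be the largest $X_q$-distance from a point
of $B_{p,\theta}$ to $L$. Take $W$ and $P$ from Lemma~\ref{lem_weights} with
$\alpha:=2/R\le1/4$. At least $N/2$ weights are equal to $1$. Put
$$
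k:=\begin{cases}K,&\theta\ge q,\\1,&\theta<q,\end{cases}\qquad
\sigma:=\begin{cases}1/K,&p\le2,\\1,&p>2.\end{cases}
$$
Then $k\le K\le b$ and $\sigma K\ge1$. Choose $k$ blocks with the largest numbers
of unit weights, and let $\Omega$ be the set of their coordinates of weight $1$.
We have $ks/2\le|\Omega|\le ks$.

The principal submatrix of $P$ on $\Omega$ is positive semidefinite and has trace
at most $\alpha|\Omega|$. So at least half of its eigenvalues do not exceed
$2\alpha$. Let $S$ be the orthoprojector of $\R^N$ onto the span of the
corresponding eigenvectors, which lie in $\R^\Omega$. Then
\begin{equation}
\label{cut}
ks/4\le\tr S\le ks,\qquad \|PS\|^2=\|SPS\|\le2\alpha.
\end{equation}

Let $\xi$ be a random vector supported in $\Omega$. Its coordinates in $\Omega$
are independent, equal to $1$ and to $-1$ with probability $\sigma/2$ each, and
equal to $0$ otherwise. Put
$$
y:=W(\Id-P)S\xi.
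$$
This vector is orthogonal to $L$. We use the pairing
$\langle x,y\rangle:=s^{-1}\sum_ax_ay_a=\int\sum_jx[j]\,y[j]$. With
$u:=q/(q-1)>2$ we have $\langle x,y\rangle\le\|x\|_{X_q}\|y\|_{X_u}$. Hence
$\langle\xi,y\rangle\le\Delta\|\xi\|_{p,\theta}\|y\|_{X_u}$ and
\begin{equation}
\label{duality}
\E\langle\xi,y\rangle\le\Delta\,
\bigl(\E\|\xi\|_{p,\theta}^q\bigr)^{1/q}\bigl(\E\|y\|_{X_u}^u\bigr)^{1/u}.
\end{equation}
Let us estimate the three expectations.

Since $W$ is the identity on $\R^\Omega$, \eqref{cut} gives
$$
\E\langle\xi,y\rangle=\frac\sigma s\bigl(\tr S-\tr SPS\bigr)
\ge\frac\sigma s(1-2\alpha)\tr S\ge\frac{\sigma k}8.
$$

Next, $(\E\|\xi\|_{p,\theta}^q)^{1/q}\le k^{1/\theta}\sigma^{1/p}$. For $p>2$
this is clear, as $\sigma=1$. For $p\le2$ it follows from
$\|\xi\|_{p,\theta}\le k^{1/\theta-1/p}\|\xi\|_{p,p}$,
$\E\|\xi\|_{p,p}^p\le k\sigma$ and $q<p$.

Finally, $\|y\|_{X_u}\le\|S\xi\|_{X_u}+\|PS\xi\|_{X_u}$. Let $G$ be $S$ or $PS$,
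and put $h(t):=\|\Pi_tG\|_{\HS}^2$ (the Hilbert--Schmidt norm). We have
$|\Pi_tGe_a|\le1$ for each basis vector $e_a$. So Statement~\ref{stm_rosenthal}
gives
$$
\E|\Pi_tG\xi|^u\le C\bigl((\sigma h(t))^{u/2}+\sigma h(t)\bigr).
$$
Since $\int h=s^{-1}\|G\|_{\HS}^2$, it follows that
\begin{equation}
\label{moment}
\E\|G\xi\|_{X_u}^u\le
C\bigl(1+(\sigma\sup h)^{u/2-1}\bigr)\,\sigma s^{-1}\|G\|_{\HS}^2.
\end{equation}
For $G=S$ we have $h\le k\le K$ and $\|G\|_{\HS}^2\le ks$. For $G=PS=P\cdot PS$
we have
$$
h(t)\le\|\Pi_tP\|_{\HS}^2\,\|PS\|^2\le\alpha b\cdot2\alpha,\qquad
\|G\|_{\HS}^2\le2\alpha ks.
$$
The identity $\omega(u/2-1)=u-1$ gives
$$
\alpha(\alpha^2b)^{u/2-1}=(\alpha^\omega b)^{u/2-1}\le CK^{u/2-1}.
$$
So in both cases the right-hand side of~\eqref{moment} is at most
$C(\sigma K)^{u/2-1}\sigma k$. Therefore
$$
\bigl(\E\|y\|_{X_u}^u\bigr)^{1/u}\le C(\sigma K)^{1/q-1/2}(\sigma k)^{1-1/q}.
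$$

Substituting the three estimates into~\eqref{duality}, we get
$$
\Delta\ge c\,k^{1/q-1/\theta}\sigma^{1/2-1/p}K^{1/2-1/q}
=c\,K^{1/q-1/\bar\theta}K^{1/\bar p-1/2}K^{1/2-1/q}=cK^{-\gamma}.
\qedhere
$$
\end{proof}

Let us derive A). Put $N_n:=2^nb_n$. By Statement~\ref{stm_wavelets}, the
projectors onto the layers are uniformly bounded in $L_q$. Moreover, $\BB$
contains all functions of the $n$-th layer with coefficients in
$c2^{-rn}B_{p,\theta}$. So Lemma~\ref{lem_lower} with $R=N_n/m$ gives
$$
d_m(\BB,L_q)\ge c\,2^{-rn}\bigl\lceil b_n(m/N_n)^\omega\bigr\rceil^{-\gamma},
\qquad\mbox{if } N_n\ge8m.
$$
For the least $n$ with $N_n\ge8m$ we have $2^n\asymp m/\log^{d-1}m$, and the
right-hand side is at least $c\,\Phi_{\gamma/r}(m)$. For the least $n$ with
$N_n\ge8mb_n^{1/\omega}$ the ceiling equals $1$ and
$2^n\asymp m(\log m)^{-(d-1)(1-1/\omega)}$. This gives $c\,\Phi_{1/\omega}(m)$.
The larger of the two bounds is the one claimed.

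\paragraph{B) Upper bounds.}

Replacing $(p,\theta)$ by $(\bar p,\bar\theta)$ enlarges the class and does not
change $\gamma$. So from now on we assume that $q\le\theta<p\le2$.

The Example uses half of the full dimension. This is not enough for a function
class, since only a fraction of about $2^{-k}$ of the $(n+k)$-th layer can be
paid for. As in~\cite{MR}, we therefore pass from pairs of coordinates to larger
groups. The groups below are a version of the placement delivery arrays of Yan,
Cheng, Tang and Chen~\cite{YCTC17}, which in turn stem from the caching scheme of
Maddah-Ali and Niesen~\cite{MN14}.

Let $b=RQ$ with $R,Q\in\mathbb N$, and write $[R]:=\{1,\ldots,R\}$. We call the
partitions $\mathcal P_1,\ldots,\mathcal P_b$ \textit{$R$-admissible} if $\T^d$
splits into $Q^R$ cells of equal measure such that, for every $j$, each cell is a
union of sets from $\mathcal P_j$.

Denote the cells by $E_{\mathbf v}$, $\mathbf v\in\Z_Q^R$, and label the blocks
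by the pairs $(i,w)\in[R]\times\Z_Q$. Each block has $M:=s/Q^R$ coordinates in
each cell; number them arbitrarily by $\ell\in[M]$. A coordinate is now written
as $(i,w;\mathbf v,\ell)$. For $\mathbf v\in\Z_Q^R$, $h\in\Z_Q$ and $\ell\in[M]$
define the group
$$
\Gamma(\mathbf v,h,\ell):=
\{(i,v_i;\mathbf v+h\mathbf e_i,\ell)\colon i\in[R]\},
$$
where $\mathbf e_i$ is the $i$-th unit vector of $\Z_Q^R$. With a block $j=(i,w)$
we associate the set
$$
U_j:=\bigcup_{\mathbf v\colon v_i=w}E_{\mathbf v},
$$
which has measure $1/Q$. The groups have the following properties:
\begin{itemize}
\item[(i)] they partition the $N$ coordinates into $N/R$ sets of size $R$;
\item[(ii)] a group contains at most one coordinate of each block;
\item[(iii)] if a group contains a coordinate of the block $j$, then all its
other coordinates lie in cells contained in $U_j$.
\end{itemize}
Indeed, the coordinate $(i,w;\mathbf v',\ell)$ belongs to
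$\Gamma(\mathbf v,h,\ell)$ exactly when $h=v_i'-w$ and
$\mathbf v=\mathbf v'-h\mathbf e_i$. This proves (i), and (ii) is clear. For
(iii), note that the $i$-th entry of $\mathbf v+h\mathbf e_{i'}$ equals $v_i$
whenever $i'\ne i$.

Let $D$ be the linear operator that sends a basis vector $e_a$ to the indicator
vector of the group containing $a$. Its rank is $N/R$.

\begin{lemma}
\label{lem_operator}
Let the partitions be $R$-admissible and let $q<u\le2$. If $x$ has at most $k$
nonzero blocks, then
$$
\|x-Dx\|_{X_q}\le C(q,u)\,(1+k/Q)^{1-1/q}\,R^{1/q}\,b^{1/u-1/q}\,\|x\|_{u,q}.
$$
\end{lemma}

\begin{proof}
Write $x=\sum_{j\in\Lambda}x^j$, where $|\Lambda|\le k$ and $x^j$ is supported in
the $j$-th block. Put $g_j(t):=|\Pi_t(x^j-Dx^j)|$. By (iii), $g_j$ vanishes
outside $U_j$. By (i) and (ii), the vector $x^j-Dx^j$ consists, up to sign, of
$R-1$ copies of each coordinate of $x^j$, all in different places.
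So~\eqref{basic} gives
$$
\|g_j\|_u\le R^{1/u}\|x[j]\|_u.
$$

Let $\nu:=\sum_{j\in\Lambda}\mathbf 1_{U_j}$. At most $\nu(t)$ of the numbers
$g_j(t)$ are nonzero, whence $(\sum g_j)^q\le\nu^{q-1}\sum g_j^q$. H\"older's
inequality with $\tau:=(q-1)u/(u-q)$ gives
$$
\|x-Dx\|_{X_q}^q\le\sum_{j\in\Lambda}\int_{U_j}\nu^{q-1}g_j^q
\le\sum_{j\in\Lambda}\|g_j\|_u^q\Bigl(\int_{U_j}\nu^\tau\Bigr)^{1-q/u}.
$$

Fix $j=(i,w)\in\Lambda$ and take a uniformly random point of $U_j$. The entries
$v_{i'}$, $i'\ne i$, of the label of its cell are independent and uniform in
$\Z_Q$. So $\nu-1$ is the sum of the independent indicators of the events
$\{(i',v_{i'})\in\Lambda\}$, and its mean is at most $\kappa:=k/Q$. Therefore
$$
\E\exp\frac{\nu-1}{1+\kappa}\le
\exp\bigl(\kappa(e^{1/(1+\kappa)}-1)\bigr)\le e^2.
$$
It follows that $\int_{U_j}\nu^\tau\le CQ^{-1}(1+\kappa)^\tau$. Thus
$$
\|x-Dx\|_{X_q}\le C(1+\kappa)^{1-1/q}R^{1/u}Q^{1/u-1/q}\|x\|_{u,q},
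$$
and it remains to substitute $Q=b/R$.
\end{proof}

\begin{lemma}
\label{lem_upper}
If the partitions are $R$-admissible, then
$$
d_{N/R}(B_{p,\theta},X_q)\le CR^{r_0}b^{-\gamma},\qquad
\lambda_{N/R}(B_{p,\theta},X_q)\le CR\,b^{-\gamma}.
$$
\end{lemma}

\begin{proof}
Let $x\in B_{p,\theta}$. The second bound follows from Lemma~\ref{lem_operator}
with $u=p$ and $k=b$, since $\|x\|_{p,q}\le b^{1/q-1/\theta}$.

For the first bound put $K:=bR^{-\omega}$. We need an error of at most
$CK^{-\gamma}$. If $K\le1$, approximation by zero suffices, so let $K>1$. The set
$$
\Lambda:=\{j\colon\|x[j]\|_p>K^{-1/\theta}\}
$$
has at most $K\le Q$ elements, and hence
\begin{equation}
\label{heavy}
\Bigl(\sum_{j\in\Lambda}\|x[j]\|_p^q\Bigr)^{1/q}\le K^{1/q-1/\theta}.
\end{equation}
Split $x=x'+x''+z$ as follows. The vector $x'$ consists of the blocks outside
$\Lambda$. In each block $j\in\Lambda$, the coordinates of modulus greater than
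$K^{1/p}\|x[j]\|_p$ go to $x''$, and the remaining ones go to $z$. We approximate
$x$ by $Dz$.

By~\eqref{basic} and the choice of $\Lambda$,
$$
\|x'\|_{X_q}^p\le\sum_{j\notin\Lambda}\|x[j]\|_p^p
\le K^{-(p-\theta)/\theta}=K^{-p\gamma}.
$$
For $j\in\Lambda$ the choice of the threshold gives
$$
\|x''[j]\|_q\le K^{1/p-1/q}\|x[j]\|_p,\qquad
\|z[j]\|_2\le K^{1/p-1/2}\|x[j]\|_p.
$$
Together with~\eqref{heavy}, this yields
$$
\|x''\|_{X_q}\le\|x''\|_{q,q}\le K^{-\gamma},\qquad
\|z\|_{2,q}\le K^{1/q-1/2-\gamma}.
$$
Now apply Lemma~\ref{lem_operator} to $z$ with $u=2$ and $k=|\Lambda|\le Q$.
Since $R^{1/q}b^{1/2-1/q}=K^{1/2-1/q}$, we obtain
$\|z-Dz\|_{X_q}\le CK^{-\gamma}$. Adding the three errors completes the proof.
\end{proof}

We return to functions. Let $f_n$ denote the component of $f\in\BB$ in the $n$-th
layer. By Statement~\ref{stm_wavelets} and~\eqref{basic},
\begin{equation}
\label{trivial}
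\|f_n\|_q\le C2^{-rn}.
\end{equation}

\begin{lemma}
\label{lem_layer}
Fix $\rho<1$. For all large $n$ and every real $R\in[1,n^\rho]$ there is a
subspace of dimension at most $CN_n/R$ that approximates all the functions $f_n$,
$f\in\BB$, in $L_q$ with error at most $C2^{-rn}R^{r_0}b_n^{-\gamma}$. There is
also a linear operator of rank at most $CN_n/R$ that approximates them with error
at most $C2^{-rn}R\,b_n^{-\gamma}$.
\end{lemma}

\begin{proof}
We may assume that $R$ is a power of two. Let $b$ be the power of two with
$b_n\le b<2b_n$. For large $n$ we have $R\le b$ and $R\log_2b\le n/d$. So
$Q:=b/R$ is a power of two and $Q^R\le2^{n/d}$.

A box of volume $2^{-n}$ has a side of length at most $2^{-n/d}$. Divide the
blocks of the layer into $d$ families according to the first direction in which
their boxes have such a side. Complete each nonempty family to exactly $b$ blocks
by repeating one of its partitions. The added coordinates are set to zero in the
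approximated vector and are discarded from the approximant; this does not
increase the error.

Each family is $R$-admissible: the cells are the $Q^R$ dyadic slabs of thickness
$Q^{-R}$ in the direction of that family. It remains to apply
Lemma~\ref{lem_upper} to each family and to add up the results, using
Statement~\ref{stm_wavelets}.
\end{proof}

The requirement $Q^R\le2^{n/d}$ in this proof is the only source of the condition
$(d-1)\beta<1$ in the Theorem.

Let $0<\beta'\le\beta$ and $(d-1)\beta'<1$. If $r=r_0$, assume in addition that
$\beta'<\beta$. Take a large $n$ and put
$$
b:=n^{d-1},\qquad k_0:=\lceil\beta'\log_2b\rceil.
$$
We will construct a subspace of dimension at most $C2^nb$ that approximates $\BB$
with error at most $C2^{-rn}b^{-r\beta'}$. For $m\asymp2^nb$ this error has the
order $\Phi_{\beta'}(m)$. By monotonicity of the widths, this will prove both
upper bounds for $d_m$ in B).

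We include the layers $0,\ldots,n$ entirely; their total dimension is at most
$C2^nb$. We discard the layers above $n+k_0$. By~\eqref{trivial}, this costs at
most $C2^{-r(n+k_0)}\le C2^{-rn}b^{-r\beta'}$. For $1\le k\le k_0$ we have
$b_{n+k}\asymp b$, and we apply Lemma~\ref{lem_layer} to the layer $n+k$ with
$$
R=R_k:=\begin{cases}
2^{k+\eps k},& r\ge r_0,\\
2^{k+\eps(k_0-k)},& r<r_0,
\end{cases}
$$
where $\eps>0$ is small and fixed. This is allowed, because
$R_k\le Cn^{(1+\eps)(d-1)\beta'}$ and the exponent is less than $1$ for small
$\eps$. These layers add at most $C2^nb\sum_k2^k/R_k\le C2^nb$ to the dimension.
Their total error is at most $C2^{-rn}\Sigma$, where
$$
\Sigma:=b^{-\gamma}\sum_{k=1}^{k_0}2^{-rk}R_k^{r_0}.
$$
We check that $\Sigma\le Cb^{-r\beta'}$ in each of three cases.

Case a) $r>r_0$. Take $\eps$ with $(1+\eps)r_0<r$. The terms decrease
geometrically, so $\Sigma\le Cb^{-\gamma}\le Cb^{-r\beta'}$.

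Case b) $r<r_0$. Take $\eps$ with $(1-\eps)r_0>r$. The terms increase
geometrically. Since $\omega\beta'\le1$, we get
$$
\Sigma\le C2^{-rk_0}\bigl(2^{\omega k_0}/b\bigr)^\gamma\le C2^{-rk_0}
\le Cb^{-r\beta'}.
$$

Case c) $r=r_0$. Here $\gamma=r\beta$, so
$\Sigma\le Cb^{-r\beta}2^{\eps rk_0}\le Cb^{-r\beta'}$, provided that
$(1+\eps)\beta'\le\beta$.

Finally, let $r>\max\{1,(d-1)\gamma\}$. Then $r>r_0$, $\beta=\gamma/r$ and
$(d-1)\beta<1$. Repeat Case a) with $\beta'=\beta$ and $1+\eps<r$, using the
linear operators from Lemma~\ref{lem_layer}. The factor $R_k^{r_0}$ is replaced
by $R_k$, and the terms still decrease geometrically. The whole approximation is
now linear, so $\lambda_m(\BB,L_q)\le C\Phi_\beta(m)$. The reverse inequality
follows from A), since $\lambda_m\ge d_m$. The Theorem is proved.

\end{document}
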